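# The Moosa–Scanlon interpolating map at singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moosa and Scanlon introduced a map from the jet space of a prolongation to the prolongation of the jet space. Their main theorem asserts that it is surjective over smooth points. In characteristic zero we extend the theorem to all singular points: the cokernel is bounded in terms of integral closure, and on any variety the map is surjective up to a uniform shift in the order of the jets. The shift cannot be omitted. When the tangent cones are reduced, we determine exactly at which points of the prolongation the map is surjective in all orders. We also show that surjectivity on the whole prolongation characterises smoothness. In positive characteristic the original statement needs a correction, and we prove the sharp form.

## 1. Introduction

### 1.1. The interpolating map

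Let $k$ be a field, $B$ a nonzero finite commutative $k$-algebra, and $e:k\to B$ a ring homomorphism, not necessarily the structure map. In the language of [MS], $B=\mathcal E(k)$ and $(k,e)$ is an $\mathcal E$-field.

Let $X$ be a separated $k$-scheme of finite type and put $Y=X\otimes_{k,e}B$. The *prolongation* $\tau X$ is the Weil restriction of $Y$ along the structure map $k\to B$. As in [MS], we assume that it exists, as it does when $X$ is quasi-projective. If $B=k[t]/(t^{n+1})$ and $e$ is the structure map, then $\tau X$ is the arc space $\operatorname{Arc}_nX$. The dual numbers $k[\epsilon]$ give the tangent bundle $TX$.

For $m\ge1$, the jet space $\operatorname{Jet}^mX$ has fibre $(\mathfrak m_a/\mathfrak m_a^{m+1})^*$ at $a\in X(k)$. The *interpolating map* is a morphism of linear spaces over $\tau X$,
$$\phi_m:\operatorname{Jet}^m(\tau X)\longrightarrow\tau(\operatorname{Jet}^mX).$$
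It has a prototype in [PZ] and is used in [MS2] to linearise difference and differential equations.

We recall its fibres [MS, Proposition 5.6 and §6]. Let $K/k$ be a field extension, and let $w\in\tau X(K)$ have maximal ideal $\mathfrak n$ on $(\tau X)_K$. The point $w$ is a section of $Y_K\to\operatorname{Spec}B_K$. Let $I$ be the ideal of this section and put $P_m=I/I^{m+1}$. If $r:\tau X\otimes_kB\to Y$ is the universal morphism, the fibre of $\phi_m$ at $w$ is
$$\phi_{m,w}:\operatorname{Hom}_K(\mathfrak n/\mathfrak n^{m+1},K)\to\operatorname{Hom}_{B_K}(P_m,B_K),\qquad\lambda\mapsto(1\otimes\lambda)\circ r^*.\tag{1}$$
This map is $K$-linear and commutes with extension of $K$. The targets increase with $m$.

A point $a\in X(k)$ gives, by base change along $e$, a point $\nabla a\in\tau X(k)$. At this point $P_m=(\mathfrak m_a/\mathfrak m_a^{m+1})\otimes_{k,e}B$.

### 1.2. Previous results

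* The main theorem of Moosa and Scanlon [MS, Corollary 6.8] states that $\phi_{m,\nabla a}$ is surjective when $a$ is a smooth point. Their proof also considers the other points of $\tau X$ above $a$.
* The map $\phi_1$ is an isomorphism for every $X$. See de Fernex–Docampo [dFD, Lemma 5.1] for arc spaces and Herr [He] for Weil restrictions.
* Barajas [Ba] studies the map for arc spaces, with coefficients in any module. Taking the module to be the field $K$ gives (1). His argument proves surjectivity for affine space in characteristic zero.

Two statements in this literature need correction. We refer to the arXiv versions.

First, [MS, Corollary 6.8] fails in characteristic $p>0$. Take $X=\mathbb A^1$, $\tau X=TX$ and $a=0$. Then $r^*(x^p)=(x_0+\epsilon x_1)^p=x_0^p$. So every $\theta$ in the image of $\phi_{p,\nabla0}$ has $\theta(x^p)\in k$, whereas in the target $\theta(x^p)$ can be any element of $k[\epsilon]$. The proof of [MS, Proposition 6.6] finds a $B$-basis of the target inside the image, but the image is only a $k$-subspace. In characteristic zero the statement is true, and is a special case of Theorem A below.

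Second, [Ba, Theorem 2(2)] asserts surjectivity for every affine $X$ of finite type in characteristic zero. Its proof does not check the relations defining $X$, and the assertion fails for the node $xy=0$. Let $w\in TX(k)$ be the point $(x,y)=(\epsilon,0)$. The equations $x_0y_0=x_1y_0+x_0y_1=0$ give $y_0^2=0$ near $w$. Hence $\theta(y^2)\in k\epsilon$ for every $\theta$ in the image of $\phi_{3,w}$. But $I$ has the $B$-basis $(x-\epsilon)^i,y^i$ $(i\ge1)$, and $(x-\epsilon)y=-\epsilon y$. So the functional "coefficient of $y^2$" kills $I^4$ and is not in the image.

Our proofs use neither statement.

### 1.3. New results

A bar denotes the integral closure of an ideal. The first theorem removes the smoothness hypothesis from the theorem of Moosa and Scanlon.

**Theorem A.** *Let $\operatorname{char}k=0$. For all $X,B,e,m$ and every $a\in X(k)$,*
$$\operatorname{im}\phi_{m,\nabla a}\ \supseteq\ \operatorname{Hom}_B\Big(\big(\mathfrak m_a/\overline{\mathfrak m_a^{m+1}}\big)\otimes_{k,e}B,\ B\Big).\tag{2}$$
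*Moreover:*

1. *The map $\phi_{m,\nabla a}$ is surjective whenever $\mathfrak m_a^{m+1}$ is integrally closed. For example, it is surjective for all $m$ at every rational surface singularity.*
2. *If $X$ is reduced, there is an integer $c\ge 0$, depending on $X$ but not on $a,m,B,e$, such that $\operatorname{im}\phi_{m+c,\nabla a}\supseteq(\tau\operatorname{Jet}^mX)_{\nabla a}$. At a rational singularity of dimension $d\ge1$ one can take $c=d-1$.*
3. *No single $c$ works for all $X$, even for irreducible plane curves with a triple point and $\tau X=TX$.*

Now let $K$ be algebraically closed and let $w\in\tau X(K)$ be arbitrary. Each maximal ideal of $B_K$ gives a geometric point of $X$, which we call a *centre* of $w$. Call $w$ *normally flat* if every $P_m$ is a projective $B_K$-module. All points $\nabla a$ are normally flat, and so are all points with smooth centres.

**Theorem B.** *Let $k$ have any characteristic. Suppose that the tangent cones of $X$ at the centres of $w$ are reduced.*

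1. *If $w$ is normally flat, the image of $\phi_{m,w}$ generates the target as a $B_K$-module. It equals the target if $\operatorname{char}k=0$, or $m<\operatorname{char}k$, or $B$ is étale over $k$.*
2. *If $w$ is normally flat, none of these three conditions holds, and $X$ has positive dimension at the centres, then $\phi_{m,w}$ is not surjective.*
3. *If $w$ is not normally flat, then $\phi_{m,w}$ is surjective for only finitely many $m$.*

*In particular, in characteristic zero, $\phi_{m,w}$ is surjective for all $m$ if and only if $w$ is normally flat.*

This covers smooth points, normal crossings, and vertices of cones over geometrically reduced projective schemes. Proposition 4 gives the exact corank at smooth points in characteristic $p$.

**Theorem C.** *Let $\operatorname{char}k=0$, let $X$ be reduced, and let $B$ be nonreduced. The following are equivalent:*

1. *$X$ is smooth.*
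2. *The morphism $\phi_m$ is surjective for all $m$.*
3. *The morphism $\phi_m$ is surjective for infinitely many $m$.*

When $e$ is the structure map, there is an exact criterion at $\nabla a$ for every singularity. Put
$$h_m(a)=\dim_k\ker\big(d:\mathfrak m_a/\mathfrak m_a^{m+1}\to\Omega_{X/k,a}/\mathfrak m_a^m\Omega_{X/k,a}\big).$$
Let $\rho(B)$ be the rank of $d:B\to\Omega_{B/k}$, and let $\nu(B)$ be the dimension of the nilradical of $B\otimes_k\bar k$.

**Theorem D.** *If $e$ is the structure map, then in any characteristic*
$$\rho(B)\,h_m(a)\le\dim_k\operatorname{coker}\phi_{m,\nabla a}\le\nu(B)\,h_m(a).$$
*Thus $\phi_{m,\nabla a}$ is surjective if and only if $B$ is étale or $h_m(a)=0$. In characteristic zero, the corank for $\operatorname{Arc}_nX$ is exactly $n\,h_m(a)$, and $h_m(a)=0$ at every quasi-homogeneous singularity.*

The idea of using valuations to compare the orders of $f$ and $df$ comes from Fedder–Huneke–Hübl [FHH] and Hübl [Hü], who combines it with the uniform Briançon–Skoda theorem. In view of Theorem D, the tangent bundle case of Theorem A(2) is close to Hübl's theorem. The general case does not reduce to it, because a nontrivial $e$ creates further obstructions (§6.3).

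## 2. Three lemmas

Let $K$ be algebraically closed and $w\in\tau X(K)$. Fix a local factor $(C,\mathfrak c)$ of $B_K$. From now on we use the following notation for this factor.

* $\mathcal O$ is the local ring of $Y\otimes_BC$ along the section $w$. It is flat over $C$, and $\mathcal O=C\oplus I$, where $I$ is the ideal of the section. Again $P_m=I/I^{m+1}$.
* $A=\mathcal O/\mathfrak c\mathcal O$ has maximal ideal $\mathfrak m=I/\mathfrak cI$. Thus $P_m/\mathfrak cP_m=\mathfrak m/\mathfrak m^{m+1}$. The tangent cone at the centre is $\operatorname{Spec}\operatorname{gr}A$.
* $(R,\mathfrak n)$ is the local ring at $w$ of the Weil restriction of $Y\otimes_BC$ from $C$ to $K$. The universal map $r^*:\mathcal O\to C\otimes_KR$ reduces modulo $\mathfrak c$ to a map $\pi:A\to R$.
* $W_m\subseteq\operatorname{Hom}_C(P_m,C)$ is the image of the map (1) for this factor.

A *test ring* of order $m$ is a $K$-algebra $T=K\oplus\mathfrak t$, where $\mathfrak t$ is an ideal with $\mathfrak t^{m+1}=0$. A *pointed map* is a $C$-algebra homomorphism $u:\mathcal O\to C\otimes_KT$ with $u(I)\subseteq C\otimes\mathfrak t$.

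**Lemma 1.** *The space $W_m$ consists of the maps $(1\otimes\lambda)\circ u|_I$, where $u$ is a pointed map for a test ring of order $m$ and $\lambda:\mathfrak t\to K$ is linear. The image of $\phi_{m,w}$ is the product of the spaces $W_m$ over the local factors of $B_K$.*

*Proof.* By the universal property of Weil restriction, the pointed maps are the composites of $r^*$ with local $K$-homomorphisms $R\to T$. These homomorphisms factor through the test ring $R/\mathfrak n^{m+1}$. This proves the first assertion.

The same description holds with $B_K$ in place of $C$. A pointed map for $B_K$ is a tuple of pointed maps for its factors, and any of these may be chosen to kill $I$. Since the image is a linear subspace, the second assertion follows. ∎

So we may work one factor at a time. If $C=K$, the map (1) is the identity. In particular, $\phi_m$ is always surjective when $B$ is étale.

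The next lemma produces $C$-submodules of $W_m$ by reparametrising arcs.

**Lemma 2.** *Let $s\ge1$, and let $u:\mathcal O\to C[t]/(t^{s(m+1)})$ be a $C$-algebra homomorphism with $u(I)\subseteq(t^s)$. For $s\le j<s(m+1)$, let $u_j:P_m\to C$ be the coefficient of $t^j$. Then $u_j\in W_m$. If $j\ne0$ in $K$, then $Cu_j\subseteq W_m$.*

*Proof.* The map $u$ is pointed for the test ring $K\oplus t^sK[t]/(t^{s(m+1)})$, so $u_j\in W_m$. Composing $u$ with the substitution $t\mapsto bt$ shows that $b^ju_j\in W_m$ for every $b\in C$.

Hence the polynomial $\alpha\mapsto(1+\alpha b)^ju_j$ takes values in $W_m$ for all $\alpha\in K$. As $K$ is infinite, its linear coefficient $jbu_j$ lies in $W_m$. ∎

The last lemma gives a necessary condition for surjectivity.

**Lemma 3.** *Suppose that $W_m=\operatorname{Hom}_C(P_m,C)$ for infinitely many $m$. Then the kernel of $\operatorname{gr}\pi:\operatorname{gr}A\to\operatorname{gr}R$ consists of nilpotent elements.*

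*Proof.* Let $E=\operatorname{Hom}_K(C,K)$ and let $\chi\in E$ be the residue map. Then $K\chi\cong C/\mathfrak c$ is a submodule of $E$. Since $I$ is $C$-flat, $\mathfrak m=I\otimes_CK\chi$ is a submodule of the finite $\mathcal O$-module $M=I\otimes_CE$. By the Artin–Rees lemma, there is $l$ such that
$$I^mM\cap\mathfrak m\subseteq\mathfrak m^{m+1-l}\qquad(m\ge l).$$

The $K$-dual of $M/I^mM=P_m\otimes_CE$ is $\operatorname{Hom}_C(P_m,C)$, where $\theta$ acts by $f\otimes\mu\mapsto\mu(\theta(f))$. Under this pairing, the element $(1\otimes\lambda)r^*$ of $W_m$ sends $g\in\mathfrak m$ to $\lambda(\pi g)$. So if $W_m$ is the whole dual and $\pi g\in\mathfrak n^{m+1}$, then $g\in I^mM$. For infinitely many $m$ we therefore have
$$\pi^{-1}(\mathfrak n^{m+1})\subseteq\mathfrak m^{m+1-l}.\tag{3}$$

Suppose now that $j\ge1$, $f\in\mathfrak m^j$ and $\pi f\in\mathfrak n^{j+1}$. Take $m$ satisfying (3) and put $N=\lceil(m+1)/(j+1)\rceil$. Then $f^N\in\mathfrak m^{m+1-l}$. For large $m$ we have $m+1-l>jN$, so the class of $f$ in $\mathfrak m^j/\mathfrak m^{j+1}$ is nilpotent. ∎

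## 3. Proof of Theorem A

Part (3) is proved in §6.2. For the rest, let $K=\bar k$ and fix a local factor $C$ of $B_K$.

**Extending $e$.** The composite $k\xrightarrow{e}B\to C\to C/\mathfrak c=K$ extends to an endomorphism $\sigma$ of $K$. The extension $K/k$ is separable algebraic, hence formally étale. So $\sigma$ lifts to a ring homomorphism $\bar e:K\to C$ extending $e:k\to C$. Consequently
$$Y\otimes_BC=X_K\otimes_{K,\bar e}C.\tag{4}$$

Let $(D,\mathfrak p)$ be the local ring of $X_K$ at $a$, and put $V=\mathfrak p/\mathfrak p^{m+1}$. For $w=\nabla a$, the ring $\mathcal O$ is a localisation of $D\otimes_{K,\bar e}C$, and
$$\operatorname{Hom}_C(P_m,C)=V^*\otimes_{K,\bar e}C.$$
We also have $\overline{\mathfrak p^{m+1}}=\overline{\mathfrak m_a^{m+1}}\otimes_kK$. Indeed, the left side is Galois stable, and by faithful flatness it contracts to $\overline{\mathfrak m_a^{m+1}}$.

**Arcs.** Let $\gamma:D\to K[[t]]$ be a local $K$-homomorphism such that $\gamma(\mathfrak p)$ generates $(t^s)$, with $s$ finite. For $s\le j<s(m+1)$, the coefficient of $t^j$ is a functional $\gamma_j\in V^*$.

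Applying $\bar e$ to the coefficients gives a $C$-algebra map $u:\mathcal O\to C[[t]]$ with $u(I)\subseteq(t^s)$ and $u_j=\gamma_j\otimes1$. Let $U\subseteq V^*$ be the span of all the $\gamma_j$ as $\gamma$ varies. Lemma 2 gives
$$U\otimes_{K,\bar e}C\subseteq W_m.$$

To prove (2), it suffices to show that every $f\in\mathfrak p\setminus\overline{\mathfrak p^{m+1}}$ has $\gamma_j(f)\neq0$ for some $\gamma$ and $j$. This is the usual arc criterion for integral dependence, and we recall the argument.

Integral dependence can be tested modulo minimal primes, so we may assume that $X_K$ is integral. On the normalised blow-up of $a$ there is an exceptional prime divisor $Z$ with
$$\operatorname{ord}_Zf<(m+1)\operatorname{ord}_Z\mathfrak p$$
[SH, Chapter 10]. At a general closed point of $Z$, both $Z$ and the normalised blow-up are smooth. There, $f$ and a generator of the pullback of $\mathfrak p$ are units times powers of an equation of $Z$. A formal curve transverse to $Z$ at this point gives the required $\gamma$. This proves (2).

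**Consequences.** The first assertion of part (1) is immediate. In a two-dimensional rational singularity, products of integrally closed ideals are integrally closed [Li, Theorem 7.1]. This gives the second assertion.

Huneke's uniform Briançon–Skoda theorem [Hu, Theorem 4.13] says that in a reduced algebra of finite type over a field there is $c$ with $\overline{J^{n+c}}\subseteq J^n$ for all ideals $J$ and all $n\ge1$. Applying it to a finite affine cover of $X$ gives one $c$ such that
$$\overline{\mathfrak m_a^{m+c+1}}\subseteq\mathfrak m_a^{m+1}\qquad\text{for all $a$ and $m$.}$$
In a rational singularity of dimension $d\ge1$, the same inclusion holds with $c=d-1$ [LT, Theorem 2.1]. Part (2) follows from (2) in order $m+c$. ∎

## 4. Proof of Theorem B

Fix a local factor $C$. By hypothesis, $\operatorname{gr}A$ is reduced.

**Part (1).** All the $P_j$ are free over $C$, so the sequences $0\to I^j/I^{j+1}\to P_j\to P_{j-1}\to0$ split. Hence the finitely generated $C$-algebra $G=\bigoplus_{j\ge0}I^j/I^{j+1}$ is $C$-free, and $G/\mathfrak cG=\operatorname{gr}A$.

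We use deformation to the normal cone. Put $\mathcal R=\mathcal O[t,It^{-1}]$ and $\Lambda=C[t]/(t^{m+1})$. The element $t$ is a nonzerodivisor on $\mathcal R$, and $\mathcal R/t\mathcal R=G$. So lifts of a $C$-basis of $G$ form a $\Lambda$-basis of $\mathcal R/t^{m+1}\mathcal R$. This ring is therefore a flat $\Lambda$-algebra of finite type, with closed fibre $\operatorname{gr}A$.

It follows that $\mathcal R/t^{m+1}\mathcal R$ is smooth over $\Lambda$ at every smooth $K$-point $\xi$ of the tangent cone. So $\xi$ lifts to a $\Lambda$-homomorphism $\mathcal R/t^{m+1}\mathcal R\to\Lambda$. Let $u^\xi:\mathcal O\to\Lambda$ be the induced map. Writing $f=t^j(ft^{-j})$ for $f\in I^j$ and $1\le j\le m$, we find
$$u^\xi(I^j)\subseteq(t^j),\qquad u_j^\xi(f)\equiv[f]_j(\xi)\pmod{\mathfrak c},$$
where $[f]_j$ is the class of $f$ in $\mathfrak m^j/\mathfrak m^{j+1}$.

The tangent cone is reduced, so no nonzero function on it vanishes at all its smooth points. Hence the reductions of the $u^\xi_j$ have zero common kernel on $\mathfrak m/\mathfrak m^{m+1}$, and they span its dual. As $P_m$ is free, Nakayama's lemma shows that the $u_j^\xi$ generate $\operatorname{Hom}_C(P_m,C)$.

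By Lemma 2 with $s=1$, these generators lie in $W_m$. If $1,\dots,m$ are nonzero in $K$, so do all their $C$-multiples. The étale case was noted after Lemma 1.

**Part (2).** Here $m\ge p=\operatorname{char}k>0$, and we can choose a factor $C\ne K$. Take $x\in I$ with nonzero class in $\mathfrak m/\mathfrak m^2$. As $\operatorname{gr}A$ is reduced, $x^p$ is nonzero in $P_m/\mathfrak cP_m$. It is therefore part of a basis of $P_m$.

If $u$ is a pointed map with $u(x)=\sum b_i\otimes t_i$, then $u(x^p)=\sum b_i^p\otimes t_i^p$. So every $\theta\in W_m$ satisfies $\theta(x^p)\in K+\mathfrak c^p\ne C$, and $W_m$ is not the whole target.

**Part (3).** Suppose that $\phi_{m,w}$ is surjective for infinitely many $m$. By Lemma 3, $\operatorname{gr}\pi$ is injective. Hence $\mathfrak m/\mathfrak m^{j+1}\to\mathfrak n/\mathfrak n^{j+1}$ is injective for every $j$. Every functional on $\mathfrak m/\mathfrak m^{j+1}$ thus has the form $\lambda\circ\pi$, and lifts to the $C$-linear map $(1\otimes\lambda)r^*:P_j\to C$.

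Lifting a basis of these functionals gives a map $P_j\to C^N$ which is an isomorphism modulo $\mathfrak c$. By Nakayama's lemma it is surjective. It therefore splits, and its kernel vanishes by Nakayama's lemma again. So each $P_j$ is free for each factor $C$, and $w$ is normally flat. ∎

At smooth points the failure in part (2) can be measured exactly.

**Proposition 4.** *Let $\operatorname{char}k=p>0$ and let $X$ be smooth of pure dimension $d$. Let $\ell_n$ be the dimension of the $k$-span of $\{b^{p^n}:b\in B\}$. At every geometric point $w$,*
$$\dim\operatorname{coker}\phi_{m,w}=\sum_{n\ge1}(\ell_{n-1}-\ell_n)\left[\binom{d+\lfloor m/p^n\rfloor}{d}-1\right].$$

*Proof.* The numbers $\ell_n$ are unchanged by field extension and are additive over factors. So we work with one factor $C$, with $K$-basis $(c_j)$.

By smoothness, $\mathcal O/I^{m+1}=C[x_1,\dots,x_d]/(x)^{m+1}$. The universal pointed map is $x_i\mapsto\sum_jc_j\otimes y_{ij}$, with test ring $K[y_{ij}]/(y)^{m+1}$. The images of distinct monomials $x^\beta$ involve disjoint sets of monomials in the $y_{ij}$. Hence
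$$W_m=\{\theta:\theta(x^\beta)\in C_\beta\text{ for }0<|\beta|\le m\},$$
where $C_\beta$ is the span of the coefficients of $\prod_i(\sum_jc_jy_{ij})^{\beta_i}$. As $K$ is infinite, $C_\beta$ is also the span of all products $\prod_ib_i^{\beta_i}$ with $b_i\in C$.

Let $p^n$ be the largest power of $p$ dividing every $\beta_i$. Then $C_\beta$ lies in the $K$-subspace $\{b^{p^n}:b\in C\}$. Conversely, choose $i$ with $\beta_i=p^nj$ and $p\nmid j$. The coefficient of $\alpha^{p^n}$ in $(1+\alpha b)^{\beta_i}$ is $jb^{p^n}$, so the two spaces are equal.

The codimension of $C_\beta$ is therefore $\sum_{i=1}^n(\ell_{i-1}-\ell_i)$. Summing over $\beta$ gives the formula. ∎

## 5. Proof of Theorem C

Let $K=\bar k$. The morphism $\phi_m$ is surjective exactly when $\phi_{m,w}$ is surjective for all $w\in\tau X(K)$. Theorem B gives (1)⇒(2), and (2)⇒(3) is trivial.

Assume (3), and suppose that $a\in X(K)$ is singular. We construct a point $w$ from a tangent vector killed by a general projection to affine space. We then show that the conclusion of Lemma 3 cannot hold at $w$.

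**Step 1: the point $w$.** Let $(D,\mathfrak p)$ be the local ring of $X_K$ at $a$. It is reduced and not regular, so $d=\dim D\ge1$. Choose $x_1,\dots,x_d\in\mathfrak p$ whose classes in $\mathfrak p/\mathfrak p^2$ generate a Noether normalisation of $\operatorname{gr}D$. Since $\dim\mathfrak p/\mathfrak p^2>d$, there are $z\in\mathfrak p$ and a tangent vector $v:D\to K$ with $v(x_i)=0$ for all $i$ and $v(z)=1$.

Choose a factor $C\ne K$ of $B_K$ and a nonzero $\eta\in C$ with $\eta^2=0$. Let $\bar e$ and $\sigma$ be as in §3. By (4), the homomorphism
$$D\to C,\qquad f\mapsto\bar e(f(a))+\eta\,\bar e(v(f))$$
defines a section of $Y\otimes_BC$. On the other factors of $B_K$, use the same formula with $\eta=0$. This defines $w\in\tau X(K)$. For the chosen factor, $x_i\in I$ and $z-\eta\in I$.

**Step 2: a generic arc through $w$.** We have $\operatorname{gr}A=\operatorname{gr}D\otimes_{K,\sigma}K$. By Lemma 3, the degree-one classes of $\pi x_1,\dots,\pi x_d$ are algebraically independent over $K$ in $\operatorname{gr}R$.

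By Rees's valuation theorem [SH, Chapter 10], there are finitely many discrete valuations $v_i$, each centred on $\mathfrak n$ and defined modulo a minimal prime of $R$, such that
$$\lim_{N\to\infty}\frac{\operatorname{ord}_{\mathfrak n}(g^N)}{N}=\min_i\frac{v_i(g)}{v_i(\mathfrak n)}\qquad(g\in R).$$
We claim that one of them satisfies $v_i(h(\pi x))=v_i(\mathfrak n)\deg h$ for every nonzero form $h$ over $K$. Otherwise, choose for each $i$ a nonzero form for which the left side is larger, and let $h$ be their product. Then $\operatorname{ord}_{\mathfrak n}(h(\pi x)^N)>N\deg h$ for large $N$. This contradicts algebraic independence.

Complete this valuation ring and enlarge its residue field to an algebraically closed field $L$. We obtain a local $K$-homomorphism $R\to L[[t]]$ and an integer $s\ge1$ such that $\mathfrak n$ maps into $(t^s)$ and
$$\pi x_i\mapsto\xi_it^s+\cdots.$$
By the claim, $\xi_1\ne0$ and the ratios $\xi_2/\xi_1,\dots,\xi_d/\xi_1$ are algebraically independent over $K$.

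Put $C'=C\otimes_KL$. The composite $D\to\mathcal O\to C\otimes_KR\to C'[[t]]$ is local, so it extends to a homomorphism $u:\widehat D\to C'[[t]]$. It satisfies
$$u|_K=\bar e,\qquad u(x_i)\in(t^s),\qquad u(x_1)=t^s\cdot\text{unit},\qquad u(z)\equiv\eta\pmod t.\tag{5}$$

**Step 3: Puiseux expansions.** The ring $\widehat D$ is reduced, because $D$ is reduced and excellent. It is finite over $S=K[[x_1,\dots,x_d]]$. By Weierstrass preparation, $z$ is a root of a monic polynomial over $S$ whose other coefficients lie in $(x_1,\dots,x_d)$. The minimal polynomial $Q$ of $z$ in the reduced algebra $\widehat D\otimes_S\operatorname{Frac}S$ is squarefree and divides that polynomial.

Let $F$ be an algebraic closure of $K(y_2,\dots,y_d)$. Embed $S$ in $F[[x_1]]$ by $x_i=x_1y_i$ for $i\ge2$. By the Newton–Puiseux theorem, there is $n$ such that, with $q^n=x_1$,
$$Q(Z)=\prod_j(Z-\zeta_j),\qquad\text{with distinct }\zeta_j\in qF[[q]].$$

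We now extend $u|_S$ to $F[[q]]$. Map $K[y_2,\dots,y_d]$ to $C'[[t]]$ by $\bar e$ and $y_i\mapsto u(x_i)/u(x_1)$. By the algebraic independence in Step 2, nonzero polynomials go to units. So the map extends to $K(y_2,\dots,y_d)$, and then to $F$ by Hensel's lemma.

After substituting $t^n$ for $t$, the element $u(x_1)$ has an $n$th root which is a positive power of $t$ times a unit. Sending $q$ to this root defines $\tilde u:F[[q]]\to C'[[t]]$. It agrees with $u$ on $K[x_1,\dots,x_d]$, hence on $S$ by continuity.

**Step 4: the contradiction.** The map $\tilde u$ extends to a homomorphism from the field $F((q))$ to the local ring $C'((t))=C\otimes_KL((t))$. In particular, $u$ sends nonzero elements of $S$ to units of $C'((t))$. We may therefore apply $u$ to the equation $Q(z)=0$, obtaining
$$\prod_j\big(u(z)-\tilde u(\zeta_j)\big)=0.$$
Any two factors differ by a unit. Since the ring is local, all factors but one are units, and the remaining factor is zero. Thus $u(z)=\tilde u(\zeta_j)\in tC'[[t]]$ for some $j$. This contradicts (5), since $\eta\ne0$. ∎

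## 6. The exact criterion and sharpness

### 6.1. Proof of Theorem D

Extend scalars to $K=\bar k$. The corank, $\rho$ and $\nu$ are additive over the factors of $B_K$, so fix one factor $C$. Now $\mathcal O=C\otimes_KA$, and pointed maps are $K$-homomorphisms $u:A\to C\otimes T$ with $u(\mathfrak m)\subseteq C\otimes\mathfrak t$.

Put $V=\mathfrak m/\mathfrak m^{m+1}$ and $H=\ker(d:V\to\Omega_A/\mathfrak m^m\Omega_A)$, with differentials over $K$. Write $d_C:C\to\Omega_C$ for the differential of $C$. The target of (1) is $V^*\otimes C$. We claim that
$$V^*\otimes1+H^\perp\otimes\mathfrak c\ \subseteq\ W_m\ \subseteq\ \{\theta:\theta(H)\subseteq\ker d_C\}.\tag{6}$$
Taking codimensions then gives the two inequalities.

For the right inclusion, let $f\in\mathfrak m$ represent an element of $H$. Write $df=\sum g_i\,dx_i$ with $g_i\in\mathfrak m^m$ and $x_i\in\mathfrak m$. If $u$ is pointed, then $(d_C\otimes1)u$ is a $K$-derivation of $A$. Hence
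$$(d_C\otimes1)u(f)=\sum u(g_i)\,(d_C\otimes1)u(x_i)\in\Omega_C\otimes\mathfrak t^{m+1}=0.$$
The inclusion follows from Lemma 1.

For the left inclusion, the pointed map $f\mapsto1\otimes f$ with test ring $A/\mathfrak m^{m+1}$ gives $V^*\otimes1\subseteq W_m$.

Next let $b\in\mathfrak c$, and choose $N\ge1$ with $b^{N+1}=0$. Present $A$ as the localisation of $K[x]/J$ at the origin, where $x$ is a tuple of variables. For $f\in K[x]$ write
$$f\Big(\sum_{j=0}^Nx^{(j)}t^j\Big)\equiv\sum_{j=0}^Nf^{(j)}t^j\pmod{t^{N+1}}.$$
Let $T$ be the quotient of $K[x^{(0)},\dots,x^{(N)}]$ by all $f^{(j)}$ with $f\in J$ and all monomials of degree $m+1$. Then $u(f)=\sum_jb^j\otimes f^{(j)}$ defines a pointed map.

Grade $T$ by giving $x^{(j)}$ weight $j$. Its part of weight one is $\Omega_A/\mathfrak m^m\Omega_A$, with $f^{(1)}=df$. Any $\mu\in H^\perp$ has the form $\lambda\circ d$ for a functional $\lambda$ on this part. Extend $\lambda$ by zero in the other weights. Then $(1\otimes\lambda)u=\mu\otimes b$. This proves (6).

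Each of $\rho(B)$ and $\nu(B)$ vanishes exactly when $B$ is étale, which gives the criterion. In characteristic zero both equal $n$ for $B=k[t]/(t^{n+1})$.

Finally, let $\operatorname{char}k=0$ and let $a$ be the vertex of a positively graded algebra. The Euler derivation $\delta$ maps $A$ into $\mathfrak m$ and is invertible on $V$. If $df\in\mathfrak m^m\Omega_A$, then $\delta f\in\mathfrak m^{m+1}$. So $H=0$. ∎

### 6.2. Proof of Theorem A(3)

For $n\ge2$, consider the plane curve
$$X:\quad y^3=3x^{2n+1}y+x^{3n+1}(1+x).$$
It is birationally parametrised by $x=t^3$, $y=t^{3n+1}(1+t)$. Take $a=0$ and $\tau X=TX$. We show that the constant in Theorem A(2) must be at least $n-1$.

Let $(A,\mathfrak m)$ be the local ring at the origin and put $O=k[x]_{(x)}$. The equation of $X$ gives
$$A=O\oplus yO\oplus y^2O,\qquad\mathfrak m^j=x^jO\oplus x^{j-1}yO\oplus x^{j-2}y^2O\quad(j\ge2).$$
Nonzero elements of the three summands have $t$-orders congruent to $0$, $1$ and $2$ modulo $3$, respectively. So an element of $\mathfrak m^j$ whose order is $2$ modulo $3$ has order at least $3(j-2)+6n+2$.

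The element
$$g=\frac{y^2-x^{n+1}y-2x^{2n+1}}{1-x}=t^{6n+2}$$
lies in $A$. For $M>n$ put $f_M=x^{M-n}g=t^{3(M+n)+2}$. The order bound gives
$$f_M\notin\mathfrak m^{M-n+3}.\tag{7}$$

The form $\omega=x\,dy-\frac{3n+1}3y\,dx\in\mathfrak m\Omega_A$ pulls back to $t^{3n+4}dt$. Therefore the form
$$df_M-(3M+3n+2)x^{M-1}\omega=x^{M-n-1}\big(x\,dg+(M-n)g\,dx-(3M+3n+2)x^n\omega\big)$$
pulls back to zero. So the form in parentheses is torsion. The torsion submodule of $\Omega_A$ has finite length, so a fixed power of $x$ kills it. Hence $df_M\in\mathfrak m^M\Omega_A$ for all large $M$.

By (6), every $\theta$ in the image of $\phi_{M,\nabla0}$ then has $\theta(f_M)\in k$. By (7), some $\theta\in(\tau\operatorname{Jet}^{M-n+2}X)_{\nabla0}$ has $\theta(f_M)=\epsilon$. Thus no $c\le n-2$ works. In particular, $\phi_{M,\nabla0}$ fails to be surjective for every large $M$. ∎

### 6.3. The role of $e$

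Theorem D does not extend to arbitrary $e$. Let $k=\mathbb Q(s)$, $B=k[\epsilon]$ and $e(c)=c+\epsilon\,dc/ds$. Put
$$G=x^4+y^4+sx^2y^2,\qquad X=\operatorname{Spec}k[x,y]/(G_x,G_y).$$
The scheme $X$ is homogeneous, so $h_m(0)=0$ for all $m$.

By Euler's identity, $G=0$ on $X$. The $\epsilon$-coefficient of $r^*G$ is $G_x(x_0,y_0)x_1+G_y(x_0,y_0)y_1+x_0^2y_0^2$, so $x_0^2y_0^2=0$ on $\tau X$. Hence $\theta(x^2y^2)\in k\epsilon$ for every $\theta$ in the image of $\phi_{4,\nabla0}$. But $x^2y^2$ is not in the span of $xG_x,yG_x,xG_y,yG_y$, so it is nonzero in $\mathfrak m_0/\mathfrak m_0^5$. Thus $\phi_{4,\nabla0}$ is not surjective.

For arbitrary $e$ and a nonreduced tangent cone, Theorem A gives a sufficient condition for surjectivity in a fixed order. We do not claim that it is necessary.
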